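\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Eigenvalues of Shimura operators]{Eigenvalues of Shimura operators:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Sahi and G.~Zhang proved that the Harish-Chandra image of a Shimura
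operator is an explicit multiple of an Okounkov polynomial. We give a short
proof of their theorem, for all Hermitian symmetric spaces and all homogeneous
line bundles, by treating the parameter of the bundle as a variable. The
argument needs neither the Schlichtkrull-Cartan-Helgason theorem nor the
theory of Jack polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Sahi and
Zhang \cite{SZ} on the spectrum of the invariant differential operators
defined by G.~Shimura \cite{Shimura}. To state it we put
\[
\Lambda=\{\mu\in\mathbb{Z}^{n}\mid\mu_{1}\geq\cdots\geq\mu_{n}\geq0\},
\qquad|\mu|=\mu_{1}+\cdots+\mu_{n}.
\]
A box of $\mu\in\Lambda$ is a pair $s=(i,j)$ with $1\leq j\leq\mu_{i}$. It has
arm $a(s)=\mu_{i}-j$ and leg $l(s)=\#\{k>i\mid\mu_{k}\geq j\}$, and for
$\tau>0$ we set
\begin{equation}\label{hook}
H_{\mu}=\prod\nolimits_{s\in\mu}\bigl(a(s)+\tau l(s)+1\bigr).
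\end{equation}

Let $G/K$ be an irreducible Hermitian symmetric space of rank $n$, whose
medium and short restricted roots have multiplicities $d$ and $2b$. The
homogeneous line bundles on $G/K$ are indexed by an integer $p$, and each has
a Harish-Chandra homomorphism $\eta_{p}$. Every $\mu\in\Lambda$ determines a
Shimura operator $\cL_{\mu}$ and an Okounkov polynomial
$P_{\mu}(x;\tau,\alpha)$. The definitions are given in Sections \ref{prelim}
and \ref{oko}.

\begin{theorem}[Sahi-Zhang]\label{main}
For all $\mu\in\Lambda$ and all $p$ we have
\[
\eta_{p}(\cL_{\mu})=k_{\mu}P_{\mu}(x;\tau,\alpha),\quad\text{where}\quad
\tau=\frac{d}{2},\quad\alpha=\frac{b+1+p}{2},\quad k_{\mu}=\frac{1}{H_{\mu}}.
\]
\end{theorem}

This is \cite[Theorems 1.1 and 4.5]{SZ}, with a misprint in the constant
corrected (Remark \ref{misprint}). We prove it in Section \ref{final}. As
$k_{\mu}>0$, the case $p=0$ settles Shimura's positivity problem in the form
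given in \cite[Corollary 1.2]{SZ}.

\begin{corollary}
The eigenvalue of $(-1)^{|\mu|}\cL_{\mu}$ on the spherical function of $G/K$
with parameter $x$ is non-negative if and only if
$(-1)^{|\mu|}P_{\mu}(x;\frac{d}{2},\frac{b+1}{2})\geq0$.
\end{corollary}

The proof in \cite{SZ} has two halves. The first shows that
$\eta_{p}(\cL_{\mu})$ has the zeros that characterize $P_{\mu}$. It rests on
Schlichtkrull's extension \cite{Schl} of the Cartan-Helgason theorem and on a
branching lemma. The second finds $k_{\mu}$ by comparing top degree terms. It
uses the reproducing kernels of Faraut and Kor\'anyi \cite{FK}, the fact that
the top term of $P_{\mu}$ is a Jack polynomial, and Stanley's expansion
\cite{Stanley} of a power of $\sum x_{i}$ in Jack polynomials.

We replace all of these by one observation. A suitable generalized Verma module
has an obvious spherical vector, and the operators that raise it to the top of
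the module produce a scalar $c(p)$. A single commutator shows that $c(p)$ is a
\emph{monic polynomial} in $p$. Since it is non-zero for large $p$, the vector
survives in a finite dimensional quotient, and this gives the zeros. Since its
leading coefficient is $1$, we can read off $k_{\mu}$. Beyond basic structure
theory and highest weight theory we quote only two results, both already used
in \cite{SZ} to set up the problem: Schmid's decomposition, and the Weyl group
invariance of $\eta_{p}$.

Several ingredients are borrowed. The strategy of recognizing an eigenvalue
polynomial by its zeros is that of \cite{SZ} and goes back to \cite{Sahi}.
Generalized Verma modules and their grading were brought to this problem by Zhu
\cite{Zhu} and Sahi-Zhu \cite{SaZhu}, who treat the superalgebra
$\mathfrak{gl}(2r|2s)$ with the trivial character; theirs is the work closest
to ours. In \cite{Zhu} it is in general a hypothesis that the irreducible
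quotient is spherical. In \cite{SaZhu} this is circumvented by lifting the
operators to the center of the enveloping algebra, and the constant is again
found from Jack polynomials. Proposition \ref{interp} below is known
\cite{Okounkov,Koor}, and we prove it by the induction of \cite{Sahi,KS}.
Finally, Lemma \ref{fock} is an algebraic form of the familiar degeneration of
weighted Bergman spaces to the Fock space, cf.~\cite{FK}. What we add is the
use of this degeneration to obtain both the spherical vector and the constant.

\section{Preliminaries}\label{prelim}

Our conventions agree with those of \cite{SZ}. All Lie algebras are
complexified.

\subsection{Roots and characters}\label{roots}

The facts in this subsection are standard \cite{Moore,Schl,FK}. Write
$\fg=\fp^{-}+\fk+\fp^{+}$ for the Harish-Chandra decomposition, choose a Cartan
subalgebra $\ft\subset\fk$, and order the roots so that those of $\fp^{+}$ are
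positive. Let $\gamma_{1},\ldots,\gamma_{n}$ be Harish-Chandra's strongly
orthogonal roots, starting from the highest root, with $\mathfrak{sl}_{2}$-triples
$\{h_{j},e_{j}^{+},e_{j}^{-}\}$. The elements $e_{j}=e_{j}^{+}+e_{j}^{-}$ are a
basis of a Cartan subspace $\fa$. Let $\{\varepsilon_{j}\}$ be the dual basis,
and identify $x\in\C^{n}$ with $\sum2x_{j}\varepsilon_{j}\in\fa^{*}$.

The set $\Sigma^{+}$ of positive restricted roots consists of the
$\varepsilon_{i}\pm\varepsilon_{j}$ $(i<j)$, the $\varepsilon_{i}$ and the
$2\varepsilon_{i}$, with multiplicities $d$, $2b$ and $1$. (The
$\varepsilon_{i}$ are absent if $b=0$, and if $n=1$ we take any $d>0$.) Their
half sum $\rho^{0}$ has coordinates
\[
\rho_{i}^{0}=\tfrac{1}{2}\bigl(d(n-i)+b+1\bigr).
\]
If $\fn^{-}$ is the sum of the negative restricted root spaces, then
$\fg=\fn^{-}\oplus\fa\oplus\fk$. The Cayley transform is an inner automorphism
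of $\fg$ that sends $e_{j}$ to $h_{j}$. Under it, each positive root of $\ft$
restricts to an element of $\Sigma^{+}\cup\{0\}$.

Exactly one simple root is non-compact. Its fundamental weight $\iota$ extends
to a character of $\fk$, and $\iota(h_{j})=1$ for all $j$. The invariant form
on $\fg$ is normalized by $(e_{1}^{+},e_{1}^{-})=1$. Then
\begin{equation}\label{pairing}
\iota([X,Y])=(X,Y)\qquad(X\in\fp^{+},\ Y\in\fp^{-}),
\end{equation}
because both sides are invariant pairings of the irreducible $\fk$-modules
$\fp^{\pm}$, and they agree at $(e_{1}^{+},e_{1}^{-})$.

For $p\in\C$ let $\iota^{p}$ be the character of $U(\fk)$ that extends $p\iota$.
A vector $v$ in a $\fg$-module is \emph{$\iota^{p}$-spherical} if
$Tv=p\,\iota(T)v$ for all $T\in\fk$. For integer $p$, the sections of the line
bundle with parameter $p$ are the $\iota^{p}$-spherical vectors for the right
action on $C^{\infty}(G)$.

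\subsection{Shimura operators}

The algebras $\fp^{\pm}$ are abelian, so $U(\fp^{\pm})=S(\fp^{\pm})$. Schmid's
theorem \cite{Schmid} states that
\[
S^{m}(\fp^{+})=\bigoplus\nolimits_{\mu\in\Lambda,\,|\mu|=m}W_{\mu},
\]
where $W_{\mu}$ is the irreducible $\fk$-module of highest weight
$\sum\mu_{j}\gamma_{j}$. In particular the $W_{\mu}$ are pairwise inequivalent.

For $X\in\fp^{+}$ let $\partial_{X}$ be the derivation of $S(\fp^{-})$ with
$\partial_{X}Y=(X,Y)$, and extend $X\mapsto\partial_{X}$ multiplicatively to
$S(\fp^{+})$. The \emph{Fock pairing} $\langle\xi,\zeta\rangle=\partial_{\xi}\zeta$
puts $S^{m}(\fp^{+})$ and $S^{m}(\fp^{-})$ in duality, so that
$S^{m}(\fp^{-})=\bigoplus W_{\mu}^{*}$. If $\{\xi_{r}\}$ and $\{\xi_{r}^{*}\}$
are dual bases of $W_{\mu}$ and $W_{\mu}^{*}$, the Shimura operator is
\[
\cL_{\mu}=\sum\nolimits_{r}\xi_{r}^{*}\xi_{r}\in U(\fg)^{\fk}.
\]

\subsection{The Harish-Chandra homomorphism}

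Let $u\in U(\fg)^{\fk}$. By the PBW theorem
$u\equiv\sum A_{i}B_{i}$ modulo $\fn^{-}U(\fg)$, where $A_{i}\in S(\fa)$,
$B_{i}\in U(\fk)$ and $\deg A_{i}+\deg B_{i}\leq\deg u$. One defines
\begin{equation}\label{HC}
\eta_{p}(u)(x)=\sum\nolimits_{i}A_{i}(x-\rho^{0})\,\iota^{p}(B_{i}).
\end{equation}
It is clear from this formula that
\begin{equation}\label{degree}
\eta_{p}(\cL_{\mu})(x)\text{ is a polynomial in }(x,p)
\text{ of total degree}\leq2|\mu|.
\end{equation}
Let $\cQ$ be the algebra of symmetric polynomials in
$x_{1}^{2},\ldots,x_{n}^{2}$; degrees always refer to the $x_{i}$.
Harish-Chandra's invariance theorem, in its version for line bundles
\cite{Shimura,Shimeno}, states that $\eta_{p}(u)\in\cQ$ for integer $p$. By
polynomiality the same holds for all $p\in\C$.

We also need the usual description of $\eta_{p}(u)$ as an eigenvalue.

\begin{lemma}\label{eigen}
Let $V$ be a finite dimensional irreducible $\fg$-module of highest weight
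$\omega$, and put $\nu_{j}=\omega(h_{j})/2$. If $v\in V$ is a non-zero
$\iota^{p}$-spherical vector and $uv=cv$, then $c=\eta_{p}(u)(\nu+\rho^{0})$.
\end{lemma}

\begin{proof}
By the Cayley transform, $\nu$ is the highest $\fa$-weight of $V$. So the sum
$V'$ of the other $\fa$-weight spaces is a proper $\fa$-stable subspace
containing $\fn^{-}V$. Since $V=U(\fg)v=U(\fn^{-})S(\fa)v$, we have
$v\notin V'$. Modulo $V'$ we have $uv\equiv\sum A_{i}(\nu)\iota^{p}(B_{i})v$,
and the lemma follows from (\ref{HC}).
\end{proof}

\section{Okounkov polynomials}\label{oko}

In this section $\tau$ and $\alpha$ are arbitrary positive numbers, and
$\rho=\rho_{\tau,\alpha}$ is the vector with $\rho_{i}=\tau(n-i)+\alpha$. We
write $[f]_{\mu}$ for the coefficient of
$x_{1}^{2\mu_{1}}\cdots x_{n}^{2\mu_{n}}$ in $f$.

\begin{definition}[\cite{Okounkov,Koor}]\label{def}
The Okounkov polynomial $P_{\mu}=P_{\mu}(x;\tau,\alpha)$ is the element of $\cQ$
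such that $\deg P_{\mu}\leq2|\mu|$, $[P_{\mu}]_{\mu}=1$, and
\[
P_{\mu}(\lambda+\rho)=0\quad\text{for all }\lambda\in\Lambda
\text{ with }|\lambda|\leq|\mu|,\ \lambda\neq\mu.
\]
\end{definition}

Okounkov's tableau formula, recalled in \cite[\S3.1]{SZ}, produces such a
polynomial. It also shows that $P_{\mu}$ is polynomial in $\alpha$, and this
defines $P_{\mu}$ for all $\alpha\in\C$. We do not use the formula: for
$\tau=d/2$, existence and polynomiality will come out of our proof. Uniqueness
follows from the next result, in which
\begin{equation}\label{Cmu}
C_{\mu}=\prod\nolimits_{s=(i,j)\in\mu}
\bigl(2\rho_{i}+\mu_{i}+j-1-\tau l(s)\bigr).
\end{equation}

\begin{proposition}\label{interp}
Let $f\in\cQ$ have degree $\leq2m$.
\begin{enumerate}
\item If $f(\lambda+\rho)=0$ for all $\lambda\in\Lambda$ with $|\lambda|\leq m$,
then $f=0$.
\item If this vanishing holds except possibly at one $\lambda=\mu$, where
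$|\mu|=m$, then $f(\mu+\rho)=[f]_{\mu}H_{\mu}C_{\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n+m$, for all $\alpha>0$ at once; the case $n=0$ is trivial.
There are two reductions.

First, put $f^{\flat}=f(x_{1},\ldots,x_{n-1},\alpha)$. The vector
$(\rho_{1},\ldots,\rho_{n-1})$ is $\rho_{\tau,\alpha+\tau}$ in $n-1$ variables.
So the values $f(\lambda+\rho)$ with $\lambda_{n}=0$ are the values of
$f^{\flat}$ at the interpolation points for $(n-1,\alpha+\tau)$.

Second, if $f^{\flat}=0$ then by symmetry
\begin{equation}\label{factor}
f=g\cdot\prod\nolimits_{i=1}^{n}(x_{i}^{2}-\alpha^{2}),\qquad
g\in\cQ,\quad\deg g\leq2(m-n).
\end{equation}
Write $1^{n}=(1,\ldots,1)$. For $\lambda_{n}>0$ the product in (\ref{factor}) is
non-zero at $\lambda+\rho=(\lambda-1^{n})+\rho_{\tau,\alpha+1}$. So the zeros of
$f$ at such points are zeros of $g$ at the interpolation points for
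$(n,\alpha+1)$.

In case (1), induction gives first $f^{\flat}=0$ and then $g=0$ (the latter is
automatic if $m<n$).

In case (2), suppose first that $\mu_{n}=0$. Then $[f^{\flat}]_{\mu}=[f]_{\mu}$
because $\deg f\leq2|\mu|$, and $H_{\mu}$, $C_{\mu}$ are unchanged by the first
reduction. So the claim follows by induction from that for $f^{\flat}$.

If $\mu_{n}>0$, then $f^{\flat}=0$ by (1). Induction applies to $g$ and
$\mu-1^{n}$, and comparing top degree terms gives $[g]_{\mu-1^{n}}=[f]_{\mu}$.
The factors of $H_{\mu-1^{n}}C_{\mu-1^{n}}$, taken at $\alpha+1$, are those of
$H_{\mu}C_{\mu}$ from the boxes with $j>1$. The box $(i,1)$ has leg $n-i$ and
contributes
\[
\bigl(\mu_{i}+\tau(n-i)\bigr)\bigl(2\rho_{i}+\mu_{i}-\tau(n-i)\bigr)
=(\mu_{i}+\rho_{i})^{2}-\alpha^{2}.
\]
This is the $i$-th factor in (\ref{factor}) at $x=\mu+\rho$, which proves (2).
\end{proof}

\section{Eigenvalues of Shimura operators}

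From now on $\tau=d/2$ and $\alpha=(b+1+p)/2$, so that
$\rho_{i}=\rho_{i}^{0}+p/2$.

\subsection{A spherical vector}

Fix $\lambda\in\Lambda$, let $\fp^{+}$ act by zero on
$W_{\lambda}\otimes\iota^{p}$, and form the generalized Verma module
\[
M_{p}=U(\fg)\otimes_{U(\fk+\fp^{+})}(W_{\lambda}\otimes\iota^{p}).
\]
For every $p$ we identify $M_{p}$ with the same vector space
$S(\fp^{-})\otimes W_{\lambda}$, graded by the degree in $S(\fp^{-})$. Then
$\fp^{-}$ acts by multiplication, and $T\in\fk$ acts by $\pi(T)+p\,\iota(T)$,
where $\pi$ is the tensor product action.

\begin{lemma}\label{fock}
An element $X\in\fp^{+}$ acts on $M_{p}$ by $p\,\partial_{X}+D_{X}$, where
$D_{X}$ is independent of $p$ and lowers the degree by one.
\end{lemma}

\begin{proof}
For $Y_{i}\in\fp^{-}$ and $w\in W_{\lambda}$ we have
\[
X(Y_{1}\cdots Y_{k}\otimes w)=\sum\nolimits_{j}Y_{1}\cdots Y_{j-1}\,[X,Y_{j}]\,
(Y_{j+1}\cdots Y_{k}\otimes w).
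\]
By (\ref{pairing}), $[X,Y_{j}]\in\fk$ acts by $\pi([X,Y_{j}])+p\,(X,Y_{j})$.
\end{proof}

Let $\{\xi_{r}\}$ and $\{\xi_{r}^{*}\}$ be dual bases of $W_{\lambda}$ and
$W_{\lambda}^{*}$, and put
\[
v=\sum\nolimits_{r}\xi_{r}^{*}\otimes\xi_{r}\in M_{p}.
\]
This vector has degree $|\lambda|$ and is annihilated by $\pi(\fk)$, hence it is
$\iota^{p}$-spherical.

\begin{proposition}\label{raise}
If $|\mu|\geq|\lambda|$ and $\mu\neq\lambda$, then $W_{\mu}v=0$. Moreover there
is a monic polynomial $c_{\lambda}$ of degree $|\lambda|$ such that
\[
\xi v=c_{\lambda}(p)\,(1\otimes\xi)\qquad\text{for all }\xi\in W_{\lambda}.
\]
\end{proposition}

\begin{proof}
Elements of $W_{\mu}$ lower the degree by $|\mu|$, so they kill $v$ if
$|\mu|>|\lambda|$. If $|\mu|=|\lambda|$, then $\xi\mapsto\xi v$ is a $\fk$-map
from $W_{\mu}\otimes\iota^{p}$ to the degree zero part
$W_{\lambda}\otimes\iota^{p}$ of $M_{p}$. By Schur's lemma it is zero for
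$\mu\neq\lambda$, and a scalar $c_{\lambda}(p)$ for $\mu=\lambda$. By Lemma
\ref{fock}, $\xi\in W_{\lambda}$ acts by a polynomial in $p$ with leading term
$p^{|\lambda|}\partial_{\xi}$. Finally
$\partial_{\xi}v=\sum_{r}\langle\xi,\xi_{r}^{*}\rangle\,(1\otimes\xi_{r})
=1\otimes\xi$.
\end{proof}

\subsection{Vanishing properties}

\begin{theorem}\label{vanish}
If $|\lambda|\leq|\mu|$, then for all $p\in\C$ we have
\[
\eta_{p}(\cL_{\mu})(\lambda+\rho)=\delta_{\lambda\mu}\,c_{\lambda}(p).
\]
\end{theorem}

\begin{proof}
Both sides are polynomials in $p$, so we may assume that $p$ is a large integer.
Then $c_{\lambda}(p)\neq0$, and the highest weight
$\omega=\sum\lambda_{j}\gamma_{j}+p\iota$ of $M_{p}$ is dominant integral.
Indeed $\sum\lambda_{j}\gamma_{j}$ is integral and $\fk$-dominant, and $\iota$
is the fundamental weight of the one remaining simple root. Hence the
irreducible quotient $V$ of $M_{p}$ is finite dimensional.

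By Proposition \ref{raise} we have
$\cL_{\mu}v=\delta_{\lambda\mu}c_{\lambda}(p)v$, and also
$W_{\lambda}v=1\otimes W_{\lambda}$. Thus $v$ generates $M_{p}$, and its image
in $V$ is non-zero. Now apply Lemma \ref{eigen}, with
$\nu_{j}=\lambda_{j}+p/2$.
\end{proof}

\subsection{The polynomials $\eta_{p}(\cL_{\mu})$ and $P_{\mu}$}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{degree}), the polynomial $f=\eta_{p}(\cL_{\mu})\in\cQ$ has degree
$\leq2|\mu|$, and its coefficient $k=[f]_{\mu}$ does not depend on $p$. For
$\alpha>0$, Theorem \ref{vanish} and Proposition \ref{interp}(2) give
\[
c_{\mu}(p)=f(\mu+\rho)=k\,H_{\mu}\,C_{\mu}.
\]
Here $c_{\mu}(p)$ is monic in $p$. So is $C_{\mu}$, by (\ref{Cmu}), since
$2\rho_{i}=p+2\rho_{i}^{0}$. Therefore $kH_{\mu}=1$, and $H_{\mu}f$ satisfies
all the conditions of Definition \ref{def}. This proves the theorem for
$\alpha>0$, which includes every $p\geq0$. It extends to all $p$ by
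polynomiality.
\end{proof}

\begin{remark}
The proof also gives $c_{\lambda}(p)=C_{\lambda}$, which is positive for
$p\geq0$. So $v$ survives in the irreducible quotient for all such $p$. For
integer $p\geq0$ we thus recover the spherical vectors that \cite{SZ} takes from
Schlichtkrull's theorem.
\end{remark}

\begin{remark}\label{misprint}
In \cite[(3.2)]{SZ} the constant $k_{\mu}$ is printed as $H_{\mu}$ rather than
$1/H_{\mu}$. The reciprocal is the correct value, as one can check directly for
$\fg=\mathfrak{sl}_{2}$. There $\cL_{(m)}=(e_{1}^{-})^{m}(e_{1}^{+})^{m}/m!$ and
$e_{1}^{\pm}\equiv e_{1}/2$ modulo $\fn^{-}+\fk$. So $\eta_{p}(\cL_{(m)})$ has
leading term $x^{2m}/m!$, while $H_{(m)}=m!$. The Gamma function formula in
\cite[Remark 4.6]{SZ} also gives $1/m!$ in this case.
\end{remark}

\end{document}
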